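\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{RedRule}{Reduction Rule}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\RLOB}{\textsc{Rooted $k$-Leaf Out-Branching}}

\title{Out-Trees With Many Leaves:\\ Optimal Cheat Kernels, and No Near-Linear Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\RLOB{} asks whether a digraph has a spanning out-tree with a given root and at least $k$ leaves. Fernau et al.\ gave a kernel with $O(k^3)$ vertices. Daligault and Thomass\'e improved this to $O(k^2)$ and asked for a linear kernel.

We determine how far an instance can be shrunk when it may be replaced by a disjunction of instances computed in time $2^{\tO(k^\gamma)}$. For every $0\le\gamma<1$ we reach $O(k^{\min\{2,(5-3\gamma)/2\}})$ arcs. This exponent is optimal unless unsatisfiable 3-CNF formulas with $n$ clauses can be recognized in nondeterministic time $2^{\tO(n^\gamma)}$ with polynomial advice.

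Under the assumption for $\gamma=1/3$ we deduce that no kernel has $O(k^{7/6-\eps})$ vertices, and that no kernel with a near-linear output parameter has $O(k^{4/3-\eps})$ vertices. We also give a kernel with $\tO(k^{5/4})$ vertices. So, under the same assumption, increasing the parameter saves a polynomial factor in the number of vertices.
\end{abstract}

\section{Introduction}

A kernelization turns an instance with parameter $k$, in polynomial time, into an equivalent instance whose size is bounded in terms of $k$. For graph problems one wants few arcs and few vertices. The standard lower bound methods~\cite{BDFH,DvM} count bits, and a digraph on $N$ vertices holds about $N^2$ bits. Once a problem has a kernel with $O(k^2)$ arcs, bit counting alone therefore cannot exclude a kernel with $k^{1+o(1)}$ vertices. We show that one can go further by studying ``cheat'' kernels, which output many instances in place of one.

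In \RLOB{} we are given a digraph $D$, a root $r$ and an integer $k$, and we ask for an out-branching rooted at $r$ with at least $k$ leaves. Fernau, Fomin, Lokshtanov, Raible, Saurabh and Villanger~\cite{FFLRSV} found a kernel with $O(k^3)$ vertices, and derived from it a cheat kernel for the unrooted problem. Daligault and Thomass\'e~\cite{DT} obtained $O(k^2)$ vertices and asked whether $O(k)$ is possible. It is possible for acyclic digraphs~\cite{DGKY} and for digraphs excluding a fixed minor~\cite{BKPS}. Recently Kundu et al.~\cite{KPSXZ} gave a $(1+\eps)$-approximate kernel with $O(k/\eps)$ vertices. To our knowledge, $O(k^2)$ is the best published bound for exact kernels on general digraphs.

\medskip\noindent\textbf{Our contribution.}
Throughout, $\tO$ hides polylogarithmic factors. A \emph{$\gamma$-cheat kernel} is a deterministic algorithm that, given an instance $I$ with parameter $k$, runs in time $2^{\tO(k^\gamma)}|I|^{O(1)}$ and outputs a list of instances. The list must contain a yes-instance exactly when $I$ is one. Its size is that of the largest instance in the list. Ordinary kernels, and the cheat kernels of~\cite{FFLRSV}, are $\gamma$-cheat kernels for every $\gamma\ge0$. Put
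\[
 \sigma(\gamma)=\min\{2,\ (5-3\gamma)/2\}\qquad(0\le\gamma<1).
\]
We construct a $\gamma$-cheat kernel with $O(k^{(3-\gamma)/2})$ vertices and $O(k^{\sigma(\gamma)})$ arcs that does not increase the parameter (Theorem~\ref{thm:cheat}). We prove that the number of arcs has the optimal exponent for every $\gamma$. For $\gamma\ge1/3$ the same holds for the number of vertices, among algorithms with output parameter $\tO(k)$ (Theorems~\ref{thm:bits} and~\ref{thm:vertices}). The lower bounds use the following hypothesis.

\begin{quote}
$\mathrm H(\gamma)$: the unsatisfiable 3-CNF formulas with $n$ clauses cannot be recognized in nondeterministic time $2^{\tO(n^\gamma)}$ with advice of polynomial length.
\end{quote}

This is stronger than $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. Taken over all $\gamma<1$, it is a nondeterministic, nonuniform form of the Satisfiability Hypothesis~\cite{SH}, in the spirit of~\cite{CGIMPS}. The recently reported $2^{o(n)}$ algorithms for 3-SAT (see~\cite{KPSXZ}) save a polylogarithmic factor in the exponent and do not contradict it.

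For ordinary kernels we need only $\mathrm H(1/3)$. Under it, the question of Daligault and Thomass\'e has a negative answer by a polynomial margin: $O(k^{7/6-\eps})$ vertices do not suffice. If the parameter may not grow, as in their definition of a kernel, then $O(k^{4/3-\eps})$ vertices do not suffice. When it may grow, we reach $\tO(k^{5/4})$ vertices (Theorem~\ref{thm:kernel}), which separates the two notions. We do not determine the exact vertex exponent in polynomial time. Table~\ref{tab} collects the results.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Time & Output parameter & Measure & Achieved & Excluded\\
\hline\hline
$2^{\tO(k^\gamma)}$, $0\le\gamma<1$ & any & arcs & $O(k^{\sigma(\gamma)})$ & $O(k^{\sigma(\gamma)-\eps})$\\
$2^{\tO(k^\gamma)}$, $\frac13\le\gamma<1$ & $\tO(k)$ & vertices & $O(k^{(3-\gamma)/2})$ & $O(k^{(3-\gamma)/2-\eps})$\\
\hline
polynomial & $\tO(k)$ & vertices & $O(k^{3/2})$ & $O(k^{4/3-\eps})$\\
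polynomial & any & vertices & $\tO(k^{5/4})$ & $O(k^{7/6-\eps})$\\
\hline
\end{tabular}
\caption{Our results. The upper bounds are unconditional. The lower bounds assume $\mathrm H(\gamma)$ in the first two rows and $\mathrm H(1/3)$ in the last two.}\label{tab}
\end{table}

Several ingredients come from earlier work. We start from the bipath decomposition of~\cite{DT}. Kundu et al.~\cite{KPSXZ} contract the middles of bipaths, and they construct small families of sparse subdigraphs that preserve out-branchings. Our Lemma~\ref{lem:thin} is a statement of the latter kind, with a proof in the style of Kleitman and Winston~\cite{KW}. Storing selected objects in binary in a few hashed locations appears in~\cite{KPSXZ}, where it is traced to a kernel of Sheng and Xiao. Pruning a search tree by collisions of a compression is due to Fomin and Golovach~\cite{FG}. See~\cite{FVS,Meta} for recent vertex lower bounds for other problems; the latter paper also uses table lookups. The main new steps here are the bound on deep bipaths (Lemma~\ref{lem:deep}), the gadget that matches it (Lemma~\ref{lem:gadget}), and a collision argument for exponentially long lists (Lemma~\ref{lem:count}).

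\section{Preliminaries}

Digraphs have at least two vertices and no loops or parallel arcs. Out-branchings are rooted at $r$. Given $L\subseteq V(D)\setminus\{r\}$, call the vertices of $L$ \emph{closed} and the others \emph{open}. A path is \emph{open} if all its vertices, except possibly the last, are open. A vertex is \emph{reached} if there is an open path from $r$ to it, and $L$ is \emph{feasible} if all vertices are reached. Equivalently, some out-branching has all of $L$ among its leaves. Thus $(D,r,k)$ is a yes-instance exactly when some feasible set has size at least $k$.

If all vertices are reachable from $r$, every out-tree rooted at $r$ extends to an out-branching without losing leaves~\cite{KLR}. Hence our results also hold for \textsc{Rooted $k$-Leaf Out-Tree}.

A \emph{bipath} is a sequence $w_0w_1\ldots w_{l+1}$, $l\ge1$, in which the in-neighbors of $w_i$ are exactly $w_{i-1}$ and $w_{i+1}$ for $1\le i\le l$. The \emph{inner} vertices $w_1,\dots,w_l$ are distinct from each other, from $r$, and from the \emph{ends} $w_0,w_{l+1}$. They may have further out-neighbors. A vertex lying between two closed inner vertices is not reached, which gives the following.

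\begin{obs}\label{obs:two}
A feasible set contains at most two inner vertices of a bipath. If it contains two, they are consecutive.
\end{obs}

\begin{proposition}[\cite{DT}]\label{prop:DT}
In polynomial time one can either solve an instance or replace it by an equivalent \emph{reduced} instance $(D,r,k)$, keeping $k$ and not increasing the number of vertices. Here $D$ has $O(k^2)$ vertices, all reachable from $r$, and comes with a set $S\ni r$ and a family $\mathcal P$ of bipaths such that
\begin{enumerate}
\item the ends of the bipaths lie in $S$, and their interiors partition $V(D)\setminus S$;
\item $h:=|S|+|\mathcal P|=O(k)$;
\item a vertex of $S$ has at most two in-neighbors in the interior of any one bipath.
\end{enumerate}
\end{proposition}

In the terms of~\cite{DT}, $S$ consists of the root and the special vertices, and the bounds are Theorems~3 and~4 of the arXiv version. Item~3 follows from their Rule~(3), because of three such in-neighbors the outer two separate the middle one from $r$. Note that a reduced instance has $O(k^2)$ arcs.

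\section{Reduction Rules for \RLOB}

Neither of our two rules increases the maximum number of leaves. We will apply them in several ways, one of which preserves an optimal solution.

\begin{RedRule}[Contraction Rule]\label{rule:contract}
Given a set $B\not\ni r$ that induces a strongly connected subdigraph, contract $B$ into one vertex $v_B$.
\end{RedRule}

\begin{lemma}\label{lem:contract}
Rule~\ref{rule:contract} does not increase the maximum number of leaves, and a feasible set disjoint from $B$ remains feasible.
\end{lemma}
\begin{proof}
In an out-branching of the new digraph, replace $v_B$ by an out-tree spanning $B$, rooted at the head of the entering arc. Attach each child of $v_B$ to an in-neighbor in $B$. If $v_B$ was a leaf, then $B$ now contains a leaf. For the second statement, open paths become open walks.
\end{proof}

\begin{RedRule}[Thinning Rule]\label{rule:thin}
Let a vertex set $S$, an integer $\Delta$ and vertices $y_1,\dots,y_j$ be given. The \emph{rank} of $z\in S$ is the least $i$ such that $y_iz$ is an arc, or $\infty$ if there is none. Keep only the following arcs:
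\begin{itemize}
\item all arcs with head outside $S$;
\item the arc $y_iz$, for each $z\in S$ of finite rank $i$;
\item for each vertex, the arcs to its $\Delta$ out-neighbors in $S$ of largest rank (all of them if there are fewer), with ties broken arbitrarily.
\end{itemize}
\end{RedRule}

\begin{lemma}\label{lem:thin}
Let $D$ have $N$ vertices, let all vertices outside $S\ni r$ have in-degree at most two, and let $t\ge1$ be an integer. Apply Rule~\ref{rule:thin} with $\Delta=\lceil|S|/t\rceil$ to each sequence of length at most $t$. This gives at most $(N+1)^t$ spanning subdigraphs, each with $O(N+N|S|/t)$ arcs. A set is feasible in $D$ if and only if it is feasible in one of them.
\end{lemma}
\begin{proof}
Only the forward implication needs proof. Given a feasible set, order the open vertices so that each one other than $r$ has an earlier in-neighbor. Scan them in this order and build a sequence. Call $z\in S$ \emph{covered} if it has an in-neighbor in the current sequence, and append the scanned vertex if it has more than $\Delta$ uncovered out-neighbors in $S$. The final sequence has length at most $t$.

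Let $z\ne r$ and let $y$ be its first open in-neighbor. It suffices to show that $yz$ is kept, since these arcs form an out-branching in which the closed vertices are leaves. We may assume $z\in S$. When $y$ is scanned, $z$ is uncovered. If $y$ is appended, it determines the rank of $z$. Otherwise $y$ has at most $\Delta$ uncovered out-neighbors in $S$, and their ranks exceed those of the covered ones. In both cases $yz$ is kept.
\end{proof}

\section{Cheat Kernels: Bounding the Number of Deep Bipaths}

In this section we mark $O(kd)$ vertices of a reduced instance, and show that some optimal solution has only $O(k/d^2)$ unmarked leaves. Fix an integer $d\ge4$.

\subsection{Marking}

Each $z\in S$ in turn takes as its \emph{guards} $d$ of its in-neighbors outside $S$ that are not yet guards, or all of them if fewer remain. So if an inner vertex is not a guard, each of its out-neighbors in $S$ has exactly $d$ guards.

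On each bipath of $\mathcal P$ choose a maximal family of disjoint \emph{pairs}, each consisting of two consecutive inner vertices that are not guards. We \emph{mark} the set $S$, the guards, and every inner vertex that has fewer than $d$ pairs entirely to its left or fewer than $d$ pairs entirely to its right.

Consider a bipath containing $g$ guards. Its inner vertices with fewer than $d$ pairs to their left form an initial segment. This segment has at most $2d$ vertices in pairs and at most $g$ guards, and no two of its other vertices are consecutive. So its length is $O(d+g)$. The same holds on the right. As there are at most $hd$ guards, $O(hd)$ vertices are marked.

\subsection{Moving the Leaves}

A bipath is \emph{deep} for $L$ if it has an unmarked inner vertex in $L$.

\begin{lemma}\label{lem:deep}
Some maximum feasible set has at most $12h/d^2$ deep bipaths.
\end{lemma}
\begin{proof}
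Choose a maximum feasible set $L$ with the least number $s$ of deep bipaths, and an out-branching $T$ with leaf set $L$. Give each $z\in S$ a weight equal to the number of its guards in $L$. Give weight $2$ to the first and the last inner vertex of every bipath, and weight $0$ to the other inner vertices. By Observation~\ref{obs:two} the total weight is at most $6h$.

Let $P=w_0\ldots w_{l+1}$ be deep, and let $X=\{w_a,w_b\}$, with $b\in\{a,a+1\}$, be its closed inner vertices. Then $T$ contains the paths $w_0w_1\ldots w_{a-1}$ and $w_{l+1}w_l\ldots w_{b+1}$. After reversing $P$ if necessary, $w_l$ is not an ancestor of $w_1$. Put $R_P=\{w_{b+1},\dots,w_l\}$. The last $d-1$ pairs of $P$ are marked and lie in $R_P$. For each such pair $Y$, let $W(Y)$ be the set of vertices in the subtrees of $T$ rooted at those children of vertices of $Y$ that lie in $S$. We say that these $d-1$ sets \emph{belong} to $P$.

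\smallskip\noindent\emph{Each set $W(Y)$ has weight at least $d$.}
The set $L'=(L\setminus X)\cup Y$ is at least as large as $L$ and has fewer deep bipaths. Hence the set $U$ of vertices not reached for $L'$ is nonempty.

No inner vertex of $P$ is in $U$. Indeed, the path of $T$ to $w_1$ avoids $R_P$, the path of $T$ to $w_l$ meets $R_P$ only in $w_l$, and we can continue from both sides along $P$ up to $Y$.

Let $v\in U$. The path of $T$ to $v$ meets $Y$. Let $w$ be the last inner vertex of $P$ on it. Then $w\ne v$, and the next vertex $z$ lies in $S$. The path from $z$ to $v$ is open for $L'$, so $z\in U$. Since $w$ is reached, it lies in $L'$, and since it is not a leaf of $T$, it lies in $Y$. This proves that $U\subseteq W(Y)$, and that $U$ contains a vertex $z\in S$ with $d$ guards.

Each guard of $z$ is in $L'$ or in $U$, and hence in $L$ or in $W(Y)$. The guards in $L$ are counted by the weight of $z$. If a guard lies in $W(Y)$, then so does the first or the last inner vertex of its bipath, and that bipath contains at most two guards of $z$. So $W(Y)$ has weight at least $d$.

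\smallskip\noindent\emph{Many of these sets are disjoint.}
Let $Y\ne Y'$ be chosen pairs on deep bipaths $P$ and $P'$, and suppose that $W(Y)$ meets $W(Y')$. By symmetry we may assume that a root of $W(Y)$ is a proper descendant of a root of $W(Y')$. Then $W(Y')$ meets $R_P$. As $R_P$ is a path of $T$ disjoint from $S$, we get $R_P\subseteq W(Y')$. This forces $P\ne P'$, and every set belonging to $P$ is a proper subset of $W(Y')$.

Thus our $s(d-1)$ sets form a laminar family, and sets belonging to the same bipath have the same proper supersets. Assign to each non-minimal member the bipath to which one of its maximal proper subsets in the family belongs. This assignment is injective. So there are at least $s(d-2)$ minimal members, and they are pairwise disjoint. Therefore $s(d-2)d\le6h$, which gives $s\le12h/d^2$.
\end{proof}

\begin{theorem}\label{thm:cheat}
For every $0\le\gamma<1$, \RLOB{} has a $\gamma$-cheat kernel with $O(k^{(3-\gamma)/2})$ vertices and $O(k^{\sigma(\gamma)})$ arcs. It also has a kernel with $O(k^{3/2})$ vertices. Neither increases the parameter.
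\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:DT}. Put $t=\lceil k^\gamma\rceil$ and mark with $d=\max\{4,\lceil\sqrt{12h/t}\rceil\}$. For each of the $k^{O(t)}$ sets of at most $2t$ unmarked vertices, mark this set as well and contract every maximal run of unmarked vertices. Each resulting digraph has $N=O(hd+t)=O(k^{(3-\gamma)/2})$ vertices and $O(k^2)$ arcs. By Lemmas~\ref{lem:contract} and~\ref{lem:deep}, one of them is a yes-instance exactly when the input is.

Now apply Lemma~\ref{lem:thin} to each of them. The number of instances stays $k^{O(t)}$, and each has $O(\min\{k^2,Nk/t\})=O(k^{\sigma(\gamma)})$ arcs.

For the kernel take $d=\lceil\sqrt{12h}\rceil+1$. Some maximum feasible set then has no deep bipath, and it suffices to contract the unmarked runs.
\end{proof}

\section{Polynomial Kernel: Trading the Parameter for Vertices}

We first show how a formula can control a digraph. This tool serves both the kernel and the lower bounds.

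The \emph{size} $|\Phi|$ of a CNF formula is its number of variables plus its number of clauses; clauses may be long. A formula \emph{accepts} an assignment to its input variables if this extends to a satisfying assignment. A circuit of bounded fan-in translates into a formula of proportional size.

\subsection{Controlled Digraphs}

A \emph{controlled digraph} consists of a digraph $H$ with root $r$, a family $\mathcal Q$ of bipaths with disjoint interiors, and a formula $\Phi$. Let $C$ be the set of vertices that are not inner vertices of these bipaths. The input of $\Phi$ is a subset of $C\setminus\{r\}$, with one bit per vertex, and a map $\pi\colon C\to C$, written in binary. Let $H_\pi$ be $H$ with the arcs $\pi(v)v$ added for all $v$ with $\pi(v)\ne v$. A \emph{solution} is a pair $(L,\pi)$ such that
\begin{itemize}
\item $L$ is feasible in $H_\pi$,
\item $L$ contains two inner vertices of every bipath of $\mathcal Q$, and
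\item $\Phi$ accepts $(L\cap C,\pi)$.
\end{itemize}

\begin{lemma}\label{lem:compile}
Given a controlled digraph, one can construct in polynomial time an instance of \RLOB{} that is a yes-instance exactly when a solution exists. It has $|V(H)|+\tO(|C|)+O(|\Phi|)$ vertices and parameter $\tO(|C|)+O(|\Phi|+|\mathcal Q|)$.
\end{lemma}
\begin{proof}
We first eliminate $\pi$. The Bene\v s network with $2^j$ inputs has $O(j2^j)$ nodes and edges, and it realizes every bijection from inputs to outputs by node-disjoint paths~\cite[Section~3.2]{Leighton}. Take such a network with distinct inputs $v^+,v^-$ for all $v\in C$, regard it as undirected, and add a path through its outputs. Any disjoint sets of inputs now lie in disjoint connected subgraphs: route each set to consecutive outputs.

Add the nodes of this graph to $H$, together with the arcs $vv^+$. A \emph{switch} from $a$ to $b$ is a new vertex with only in-neighbor $a$ and only out-neighbor $b$. Add switches in both directions along each edge of the network, from $r$ to each node, and from each $v^-$ to $v$. Extend the formula so that it guesses $\pi$ and a label in $C\cup\{\bot\}$ for each node, and checks the following:
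\begin{itemize}
\item all nodes are open, and if $v\in C$ is open then $v^+$ has label $v$;
\item an open switch between two nodes joins nodes with equal labels;
\item an open switch from $r$ leads to a node with label $\bot$;
\item if the switch from $v^-$ to $v$ is open, then $v^-$ has label $\pi(v)$.
\end{itemize}
This costs $\tO(|C|)$ vertices, variables and clauses.

Suppose that an open path leaves $H$ at $u$ and next returns at $v$. All nodes in between have label $\pi(v)\ne\bot$. So the first of them is $u^+$, and $u=\pi(v)$. Thus the network simulates only arcs of $H_\pi$.

Conversely, let $(L,\pi)$ be a solution. Choose disjoint connected subgraphs containing the sets $\{u^+\}\cup\{v^-:\pi(v)=u\}$ for the open vertices $u\in C$. Label each by its $u$, label the other nodes $\bot$, and open every switch that may be open. Then all vertices of $H$, all nodes and all switches are reached.

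Next we eliminate the formula. Identify each vertex, other than $r$ and the inner vertices of $\mathcal Q$, with the variable saying that it is open. For every other variable $x$ add a vertex $x$ and an arc $rx$. For every variable $x$ add a vertex $\bar x$, an arc $r\bar x$ and the clause $x\vee\bar x$. For every clause add a sink whose in-neighbors are its literals. Let $k'$ be the number of variables, plus the number of clauses, plus $2|\mathcal Q|$.

A feasible set contains at most one of $x,\bar x$, and at most two inner vertices of each bipath. If it has size at least $k'$, it attains all these bounds. The open literals then form an assignment, which is satisfying because the sinks are reached. No arc leads from a vertex added in this step to an older vertex, so we obtain a solution. Conversely, from a solution we get a feasible set of size $k'$ by closing the false literals, the sinks, and the inner vertices that the solution closes.
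\end{proof}

\subsection{Reading a Few Rows of a Table}

\begin{proposition}[\cite{TUZ}]\label{prop:TUZ}
For $1\le K\le\rho$ one can construct, in time polynomial in $\rho$, a bipartite graph with $\rho$ left vertices, left degree $(\log 2\rho)^{O(1)}$, and $\Omega(K/(\log2\rho)^{O(1)})$ right vertices, in which any $K$ left vertices have at least half of the right vertices as neighbors.
\end{proposition}

The passage from dispersers to matchings in the next proof is known; compare~\cite{Teutsch}.

\begin{lemma}\label{lem:read}
Given a table with $\rho$ rows of $b$ bits and an integer $s\ge1$, one can construct in polynomial time a formula of size $\tO(\rho+sb)$ with $\tO(s)$ \emph{registers}, each having $b$ bits and a flag ``in use'', as follows. In every satisfying assignment, each register in use holds a row. For any set of at most $s$ rows there is a satisfying assignment in which the registers in use hold exactly these rows, once each.
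\end{lemma}
\begin{proof}
For each power of two $K\le\min\{s,\rho\}$ take the graph of Proposition~\ref{prop:TUZ} on the rows. Its number $M$ of right vertices is at most $2K$ times the left degree. Take $\lceil4K/M\rceil$ copies of its right side, so that any $K$ rows have at least $2K$ neighbors. The union of these graphs has $\tO(\rho)$ edges and $\tO(s)$ right vertices, which are our registers. By Hall's theorem, any set of at most $s$ rows can be matched to registers.

Use one variable per edge. For each register, a circuit of size linear in its degree checks that at most one incident edge is chosen, and sets the flag exactly when one is. For each register, position $j$ and bit $\beta$, add one clause: if the register is in use and has $\beta$ in position $j$, then some incident edge whose row has $\beta$ in position $j$ is chosen.
\end{proof}

\subsection{The Kernel}

Take a reduced instance, mark it with $d=\lceil h^{1/4}\rceil+3$, and put $s=\lceil12h/d^2\rceil$. Then scan the interior of each bipath. Give the current vertex an additional mark whenever the vertices scanned since the last additional mark, including the current one, send more than $h/d$ arcs to $S$. This adds at most $2d$ marks per bipath.

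A \emph{block} is a maximal run $B$ of unmarked vertices. It sends at most $h/d$ arcs to $S$ and lies between two marked inner vertices $x_B$ and $y_B$. Let $H$ be obtained by contracting all blocks. It has $O(hd)$ vertices.

Let $L\subseteq V(D)\setminus\{r\}$, and call a block \emph{cut} if it meets $L$. Call $L$ \emph{tidy} if, for each cut block $B$, the set $L\cap(B\cup\{x_B,y_B\})$ is one vertex or two consecutive vertices. Let $L_H$ consist of the marked vertices of $L$ and the vertices $v_B$ of the cut blocks. For a cut block $B$ and $z\in S$, the arc $x_Bz$ is \emph{permitted} if $z$ has an in-neighbor in $B$ strictly between $x_B$ and $L\cap B$. Permitted arcs $y_Bz$ are defined symmetrically.

\begin{lemma}\label{lem:tidy}
A tidy set $L$ is feasible in $D$ if and only if $L_H$ is feasible in $H_\pi$ for some $\pi$ that adds only permitted arcs.
\end{lemma}
\begin{proof}
Let $T$ be an out-branching with $L$ among its leaves. If the parent of $z\in S$ lies in a cut block $B$, the path of $T$ to this parent comes through $x_B$ or $y_B$, according to its side of $L\cap B$. Let $\pi(z)$ be that vertex, and let $\pi$ fix all other vertices. In a path of $T$, replace each passage through an uncut block $B$ by $v_B$. A passage through a cut block must exit to some $z\in S$; replace it by the arc $\pi(z)z$. This shows that all vertices of $H_\pi$ are reached.

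Conversely, open paths of $H_\pi$ expand to open walks of $D$, since uncut blocks are open and strongly connected, and permitted arcs stand for paths through open vertices. So all marked vertices and all uncut blocks are reached in $D$. By tidiness, each vertex of a cut block $B$ is then reached from $x_B$ or from $y_B$.
\end{proof}

\begin{theorem}\label{thm:kernel}
\RLOB{} has a kernel with $\tO(k^{5/4})$ vertices.
\end{theorem}
\begin{proof}
Make a table with one row per block $B$. The row lists $v_B,x_B,y_B,|B|$ and the arcs from $B$ to $S$, each given by its head and the position of its tail. Rows are padded to a common length $O((h/d+1)\log k)$.

We build a formula $\Phi$ with input $(L_H,\pi)$. It reads rows by Lemma~\ref{lem:read}, and for each register in use it guesses the one or two positions of $L\cap B$. It then checks that
\begin{itemize}
\item the blocks read are distinct and are exactly those with $v_B\in L_H$;
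\item the set $L$ so described is tidy and has at least $k$ vertices;
\item every arc added by $\pi$ is permitted.
\end{itemize}
Apart from counting and comparing positions, these checks ask whether a list of words has repetitions, or whether all words of one list occur in another. For instance, a guess of whether $x_B$ is closed is checked against the list of all vertices of $H$ with their states. Such checks are done by sorting and comparing neighbors, and so have circuits of near-linear size~\cite{Batcher}. Hence
\[
 |\Phi|=\tO\bigl(hd+s(h/d+1)\bigr)=\tO(hd+h^2/d^3)=\tO(k^{5/4}).
\]
The feasible set of Lemma~\ref{lem:deep} is tidy and cuts at most $s$ blocks. By Lemma~\ref{lem:tidy}, the controlled digraph $(H,\emptyset,\Phi)$ has a solution exactly when the input is a yes-instance. Apply Lemma~\ref{lem:compile}.
\end{proof}

\section{Kernelization Lower Bounds}

We show that an instance with small parameter can test many entries of a large table, at addresses chosen by a formula. We then show that a short list of short strings cannot do the same, unless $\mathrm H(\gamma)$ fails.

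\subsection{A Gadget for Many Lookups}

Let $p$ be a prime, $1\le u\le p$ and $g\ge1$. We regard $[u]=\{1,\dots,u\}$ as a subset of $\mathbb F_p$. A \emph{line} is one of the $p^2$ affine maps $\mathbb F_p\to\mathbb F_p$. Two distinct lines agree at no more than one point.

The gadget consists of $g$ copies that share only the root. The \emph{entries} of one copy are the tuples $(a,\lambda,i,c)$, where $a,i\in[u]$, $\lambda$ is a line and $c\in[p^2]$. Let $E$ be the set of entries of all copies. A \emph{pattern} is a subset of $E$ that in each copy has the form $\{(a_i,\lambda_i,i,c_i):i\in[u]\}$, with $a_1,\dots,a_u$ a permutation of $[u]$. Put
\[
 q=gu,\qquad K=qp^2,\qquad m=|E|=qup^4 .
\]
Each pattern has $q$ entries, and the number of patterns is
\begin{equation}\label{eq:patterns}
 (u!\,p^{4u})^g\ge\bigl(m/(eq)\bigr)^q .
\end{equation}
The \emph{code} of a pattern lists its entries, ordered by copy and then by $i$, in $\ell=q\lceil\log_2m\rceil$ bits.

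\begin{lemma}\label{lem:gadget}
Given $f\subseteq E$ and a formula $\Psi$ with $\ell$ input bits, one can construct, in time polynomial in $K+|\Psi|$, an instance of \RLOB{} with parameter $\tO(K)+O(|\Psi|)$. It is a yes-instance exactly when $\Psi$ accepts the code of some pattern contained in $f$.
\end{lemma}
\begin{proof}
We describe one copy in a controlled digraph $H$. It has \emph{columns} $z_{i,c}$ for $i\in[u]$ and $c\in[p^2]$, and \emph{locks} $y_{a,j,x}$ for $a,j\in[u]$ and $x\in\mathbb F_p$. For each $a\in[u]$ and each line $\lambda$ it has a bipath $P_{a,\lambda}=w_0w_1\ldots w_{u+3}$ on new vertices. These bipaths form $\mathcal Q$. Besides the arcs into inner vertices that the definition of a bipath requires, there are only the following arcs, for each $P_{a,\lambda}$:
\[
 w_i\,z_{i,c}\quad\text{for }(a,\lambda,i,c)\in f,
 \qquad\qquad
 w_{j+2}\,y_{a,j,\lambda(j)}\quad\text{for }j\in[u].
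\]
In particular, ends have no in-arcs in $H$, and columns and locks have no out-arcs. Over all copies, $|C|+|\mathcal Q|=O(K)$.

A pattern determines a map $\pi$ as follows. In each copy put $P_i=P_{a_i,\lambda_i}$, $z_i=z_{i,c_i}$ and $z_0=r$. Call the locks $y_{a_i,j,\lambda_i(j)}$ with $i<j\le u$ \emph{active}.
\begin{itemize}
\item The vertices $z_0,\dots,z_u$ and the active locks are fixed by $\pi$.
\item The end $w_0$ of $P_i$ is mapped to $z_{i-1}$.
\item If $\mu\ne\lambda_i$ agrees with $\lambda_i$ at some $j$ with $i<j\le u$, then both ends of $P_{a_i,\mu}$ are mapped to $y_{a_i,j,\lambda_i(j)}$. There is at most one such $j$.
\item All other ends, columns and locks of the copy are mapped to $z_u$.
\end{itemize}
The formula $\Phi$ guesses a pattern. It checks that $\Psi$ accepts its code, that $\pi$ is the above map, and that all of $C$ is open. For each copy and each $a$, finding the $i$ with $a_i=a$, together with $\lambda_i$ and $z_{i-1}$, takes $\tO(u)$ gates. Each value of $\pi$ then takes polylogarithmically many gates. So $|\Phi|=\tO(K)+|\Psi|$. By Lemma~\ref{lem:compile}, it remains to show that the map of a pattern is part of a solution exactly when the pattern is contained in $f$.

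Suppose that the pattern is contained in $f$. Close $w_{i+1},w_{i+2}$ on $P_i$, and close $w_1,w_2$ on every other bipath. Then $z_i$ is reached from $z_{i-1}$ through $w_0\ldots w_i$ on $P_i$. From $z_u$ we reach the end $w_{u+3}$ of each $P_i$, and from there the active locks. So all of $C$ is reached, and hence all inner vertices are reached too.

Conversely, consider a solution with this map. Let $y=y_{a_i,j,\lambda_i(j)}$ be active. Its in-neighbors are the vertices $w_{j+2}$ of the bipaths $P_{a_i,\mu}$ with $\mu(j)=\lambda_i(j)$. For $\mu\ne\lambda_i$, such a bipath can be entered only from $y$. Since $y$ is reached, the vertex $w_{j+2}$ of $P_i$ is open. This holds for all $j>i$. So the two closed vertices of $P_i$ lie among $w_1,\dots,w_{i+2}$, and one of $w_1,\dots,w_{i+1}$ is closed.

Now follow an open path from $r$ to $z_u$. It stays in one copy. Suppose that it has visited $z_0,\dots,z_{i-1}$ and is at $z_{i-1}$, where $i\le u$. It must enter $P_i$ at $w_0$ and leave from some $w_j$ with $j\le i$. The locks adjacent from these vertices are inactive. Inactive locks, and columns other than $z_1,\dots,z_u$, have no out-arcs in $H_\pi$. So the next vertex is $z_j$, and $j=i$ because a path does not repeat a vertex. Thus $(a_i,\lambda_i,i,c_i)\in f$ for every $i$, by induction.
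\end{proof}

\subsection{Collisions Between Lists}

Suppose that each $f\subseteq E$ is assigned a set $\mathcal F(f)$ of binary strings. A \emph{refutation} of a pattern $Q$ consists of a set $f\supseteq Q$ and, for each $x\in\mathcal F(f)$, a set $f_x\not\supseteq Q$ with $x\in\mathcal F(f_x)$.

\begin{lemma}\label{lem:count}
Suppose that each $\mathcal F(f)$ has at most $2^q$ strings, all of length less than $b$, and that $m\ge60(b+q+1)$. Then some pattern has a refutation.
\end{lemma}
\begin{proof}
For a string $x$ occurring in some $\mathcal F(f)$, let its \emph{core} be the intersection of all $f$ with $x\in\mathcal F(f)$. Suppose that no pattern has a refutation. Then every pattern contained in a set $f$ is contained in the core of a member of $\mathcal F(f)$.

Put $b'=b+q+1$ and choose $f\subseteq E$ uniformly at random. There are fewer than $2^b$ cores, so $f$ contains a core of size at least $b'$ with probability at most $2^{-q-1}$. The expected fraction of patterns contained in $f$ is $2^{-q}$. Hence some $f$ contains no such core, and yet contains at least a $2^{-q-1}$ fraction of the patterns. These patterns lie in at most $2^q$ cores of size less than $b'$. By~\eqref{eq:patterns},
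\[
 2^{-q-1}\Bigl(\frac m{eq}\Bigr)^q\le2^q\binom{b'}q\le2^q\Bigl(\frac{eb'}q\Bigr)^q .
\]
This gives $m\le8e^2b'<60b'$, a contradiction.
\end{proof}

We use the hash functions $x\mapsto Ax+c$ over $\mathbb F_2$ with $A$ a Toeplitz matrix. They are pairwise independent, and by fast polynomial multiplication they have circuits of near-linear size. We also need the isolation lemma.

\begin{proposition}[\cite{VV}]\label{prop:VV}
Let $\emptyset\ne X\subseteq\{0,1\}^v$, and let $\eta\colon\{0,1\}^v\to\{0,1\}^{v+2}$ be drawn from a pairwise independent family. With probability at least $1/8$ there is a $j$ such that, for exactly one $x\in X$, the first $j$ bits of $\eta(x)$ are zero.
\end{proposition}

\begin{theorem}\label{thm:bits}
Let $0\le\gamma<1$ and $\eps>0$, and assume $\mathrm H(\gamma)$. Then \RLOB{} has no $\gamma$-cheat kernel with $O(k^{\sigma(\gamma)-\eps})$ bits, even if the outputs may be instances of an arbitrary fixed language. In particular, it has none with $O(k^{\sigma(\gamma)-\eps})$ arcs.
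\end{theorem}
\begin{proof}
An instance with $A$ arcs is either a trivial no-instance or can be encoded in $\tO(A)$ bits, so it suffices to treat bits. Suppose that such a cheat kernel exists. Let $n$ be large, and let $\psi$ be a circuit of size $\tO(n)$ with $v=3n$ inputs. We give a nondeterministic procedure, running in time $2^{\tO(n^\gamma)}$, that accepts if $\psi$ is unsatisfiable and has no accepting run if $\psi$ has exactly one satisfying assignment.

\smallskip\noindent\emph{Parameters.}
Let $q_0=\lceil n^\gamma\log^cn\rceil$, for a constant $c$ fixed below. Choose a prime $p$ between $\sqrt{n/q_0}$ and $2\sqrt{n/q_0}$, and put $u=\min\{p,q_0\}$ and $g=\lceil q_0/u\rceil$. Then $q_0\le q\le2q_0$, $n\le K\le8n$, $\ell\le n$, and
\[
 m=Kup^2\ge n\cdot\min\{n,(n/q_0)^{3/2}\}\ge n^{\sigma(\gamma)}/(\log n)^{O(1)} .
\]
Let $j\le v$, let $\eta\colon\{0,1\}^j\to\{0,1\}^\ell$ be a hash function, and let $f\subseteq E$. Lemma~\ref{lem:gadget} gives an instance $I_\eta(f)$ that is a yes-instance exactly when, for some satisfying assignment $x$ of $\psi$, the string $\eta(x_1\ldots x_j)$ is the code of a pattern contained in $f$. Its parameter is $\tO(n)$, with a power of $\log n$ that does not depend on $c$.

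Let $\mathcal F_\eta(f)$ be the output of the cheat kernel on $I_\eta(f)$. Fix $c$ so large that this output is computed in time at most $2^q$. Its strings have length less than some $b=o(m)$, and $q=o(m)$ because $\sigma(\gamma)>1$. So Lemma~\ref{lem:count} applies to every $\mathcal F_\eta$.

\smallskip\noindent\emph{The procedure.}
Keep a list $\Lambda$ of partial assignments, initially containing only the empty one. For $j=1,\dots,v$, replace each member of $\Lambda$ by its two extensions to length $j$. Then, while $|\Lambda|>4^\ell$, do the following.
\begin{enumerate}
\item Guess a hash function $\eta\colon\{0,1\}^j\to\{0,1\}^\ell$, a pattern $Q$ whose code lies in $\eta(\Lambda)$, and a refutation of $Q$ for $\mathcal F_\eta$. Reject if the guess is invalid.
\item Delete from $\Lambda$ all members that $\eta$ maps to the code of $Q$.
\end{enumerate}
At the end, accept if no member of $\Lambda$ satisfies $\psi$. There are $O(v4^\ell)$ deletion rounds, and a refutation is checked by at most $2^q+1$ runs of the cheat kernel. So the running time is $2^{\tO(n^\gamma)}$.

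A valid guess always exists. By Chebyshev's inequality, a given string lies outside $\eta(\Lambda)$ with probability at most $2^\ell/|\Lambda|<2^{-\ell}$. Hence some $\eta$ maps $\Lambda$ onto $\{0,1\}^\ell$, and Lemma~\ref{lem:count} supplies $Q$ and its refutation. So an unsatisfiable $\psi$ is accepted.

Suppose that $\psi$ has a unique satisfying assignment, and that its prefix is deleted in some round. For the $\eta$ and $Q$ of this round, $I_\eta(f)$ is a yes-instance exactly when $Q\subseteq f$. So for the set $f$ of the refutation, some $x\in\mathcal F_\eta(f)$ is a yes-instance. Since $x\in\mathcal F_\eta(f_x)$, we get $Q\subseteq f_x$, a contradiction. Thus the satisfying assignment survives and the procedure rejects.

\smallskip\noindent\emph{Isolation.}
There are $2^{O(n\log n)}$ formulas in 3-CNF with $n$ clauses over $v$ variables. By Proposition~\ref{prop:VV} and a union bound, there is a list of polynomially many hash functions such that, for each satisfiable formula, one of them isolates a satisfying assignment. This list is the advice.

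Given a formula $\varphi$, run the procedure on all circuits ``$\varphi(x)$ holds and the first $j$ bits of $\eta(x)$ are zero'', for $\eta$ in the list and $j\le v+2$. Accept if all runs accept. This recognizes exactly the unsatisfiable formulas, contradicting $\mathrm H(\gamma)$.
\end{proof}

\subsection{From Bits to Vertices}

The Thinning Rule turns an instance with few vertices into a list of instances with few bits. Theorem~\ref{thm:bits} applies to lists, so it also bounds the number of vertices.

\begin{theorem}\label{thm:vertices}
Assume $\mathrm H(\gamma)$ and let $\eps>0$.
\begin{enumerate}
\item If $0\le\gamma\le1/3$, then \RLOB{} has no $\gamma$-cheat kernel with $O(k^{1+\gamma/2-\eps})$ vertices, whatever the output parameter.
\item If $1/3\le\gamma<1$, then it has no $\gamma$-cheat kernel with $O(k^{(3-\gamma)/2-\eps})$ vertices and output parameter $\tO(k)$.
\end{enumerate}
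\end{theorem}
\begin{proof}
Consider an output with $N$ vertices and parameter $k'$. We may assume $k'\le N$. Apply Proposition~\ref{prop:DT}, which gives $|S|=O(k')$, and then Lemma~\ref{lem:thin} with $t=\lceil k^\gamma\rceil$. Doing this for all outputs gives a $\gamma$-cheat kernel with $O(N+Nk'/k^\gamma)$ arcs. In the first case this is $O(k^{7/6}+k^{2-2\eps})$, while $\sigma(\gamma)=2$. In the second case it is $\tO(k^{\sigma(\gamma)-\eps})$. Both contradict Theorem~\ref{thm:bits}.
\end{proof}

\begin{corollary}
Under $\mathrm H(1/3)$, for every $\eps>0$, \RLOB{} has no kernel with $O(k^{7/6-\eps})$ vertices, and no kernel with $O(k^{4/3-\eps})$ vertices and output parameter $\tO(k)$. A kernel with $k^{1+o(1)}$ vertices would imply $\mathrm{coNP}\subseteq\mathrm{NTIME}(2^{n^\delta})/\mathrm{poly}$ for every $\delta>0$.
\end{corollary}
\begin{proof}
For the first statement take $\gamma=1/3$ in Theorem~\ref{thm:vertices}. A kernel with $k^{1+o(1)}$ vertices refutes $\mathrm H(\gamma)$ for every $0<\gamma\le1/3$, and unsatisfiability of 3-CNF formulas is coNP-complete.
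\end{proof}

\section{Conclusion and Discussions}

Under the hypotheses $\mathrm H(\gamma)$ we have determined the trade-off between running time and number of arcs for cheat kernels of \RLOB. The quadratic exponent is optimal until the time reaches $2^{\tO(k^{1/3})}$, and from there it falls linearly in $\gamma$ towards one. The bounds for cheat kernels carry over to the unrooted \textsc{$k$-Leaf Out-Branching} problem: one can try all roots, and one can force a root by deleting its in-arcs. The following questions remain open.
\begin{itemize}
\item What is the optimal vertex exponent of a kernel? We have placed it, conditionally, in $[7/6,5/4]$.
\item What is it for kernels that do not increase the parameter? Here the interval is $[4/3,3/2]$.
\item Can $k^{1+\eps}$ vertices be excluded, for some $\eps>0$ and arbitrary output parameter, assuming only $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$?
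\end{itemize}

\end{document}
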